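\documentclass[conference]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\N{\mathbb{N}}
\newcommand\D{\mathbb{D}}
\newcommand{\code}[1]{\langle #1 \rangle}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Counters and Precision in Approximate Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantitative monitor estimates the value of an infinite trace from its finite prefixes.
Henzinger and Sara\c{c} showed that, for some quantitative properties, any approximate counter monitor can be improved by one that has one more counter.
We give a short, self-contained proof, which consists of a pigeonhole argument and a switch between two machines.
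It treats under- and over-approximation together, and it yields both the bounded and the unbounded version of their result.
It also shows more: the gain in precision cannot be matched by adding states instead of the counter.
\end{abstract}

\section{Introduction} \label{sect:intro}

We give an elementary proof of a precision-resource trade-off in runtime verification.
In the framework of Henzinger and Sara\c{c}~\cite{HS21}, a \emph{quantitative property} assigns values to infinite traces, and an \emph{approximate monitor} emits verdicts whose limit bounds that value from one side.
Their main result is that a single property can reward every additional counter with more precision \cite[Thm.~10]{HS21}.
A bounded version provides, for each $k>1$, a property whose monotonically decreasing monitors keep improving until $k$ counters monitor it exactly \cite[Thm.~9]{HS21}.

The difficulty in these statements is that the monitor to be improved is \emph{arbitrary}.
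Its counters need not have any evident meaning, and yet the new monitor may not lose precision on any trace.
We avoid this difficulty by never looking inside the given monitor.

As an example, suppose that a server reports in unary the loads of its two clients, after which an auditor names one client.
The value of the trace is the load of that client.
Two counters monitor this property exactly.
One counter cannot, because there are $n^2$ pairs of loads below $n$, and they lead to only $O(n)$ configurations.
Now let the server begin by announcing how many clients it has.
Given any monitor with $\ell$ counters, we wait for this announcement.
If it is $\ell+1$, we discard the monitor and compute the exact value with $\ell+1$ counters; otherwise, we let the monitor continue.
Precision is gained in the first case and unchanged in the second.

In Section~\ref{sect:defn}, we recall the definitions.
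In Section~\ref{sect:reg}, we turn the example into a proof of both theorems.
We also show that the new monitor is out of reach for all monitors with $\ell$ counters.
The statements in \cite{HS21} do not assert this at every level: they allow the new monitor more states as well, and so leave open which resource causes the gain.

\smallskip
\noindent
\textbf{Related work.}
The proof of \cite[Thm.~9]{HS21} measures the time until a safety condition on letter counts fails.
It distinguishes cases according to what the given machine stores, and repairs the machine in each case.
It relies on two results of Ferr\`ere, Henzinger, and Sara\c{c}~\cite{FHS18}: a lower bound for boolean counter monitors, and the equivalence of two instruction sets.
The proof of \cite[Thm.~10]{HS21} then adapts this reasoning to a binary encoding of infinitely many letters.
We know of no other proof of these theorems.
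Both assert the existence of suitable properties, and by choosing different properties we dispense with the analysis of the given machine, the two imported results, and the second construction.

Our lower bound is classical in substance.
Separating real-time counter machines by counting configurations, and the task of storing several unary numbers in order to recall one, go back to Laing~\cite{Laing67} and to Fischer, Meyer, and Rosenberg~\cite{FMR68}.
Such counting was applied to monitors in \cite{FHS18,FHK20}, and suffixes that select a register also give lower bounds for cost register automata~\cite{AR13}.
What we add is the initial announcement, which turns a lower bound for exact monitoring into an improvement of every approximate monitor.
Later work studies trade-offs for other resources, such as classes of indistinguishable traces~\cite{HMS22} and affine registers~\cite{CHKS26}.

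\section{Definitions} \label{sect:defn}

We use the notions of \cite{HS21} over the alphabet $\Sigma=\{a,b\}$ and the value domain $\D=\N\cup\{\infty\}$.
We write $s\preceq w$ if the finite trace $s$ is a prefix of the trace $w$.

\subsection{Verdict functions and their precision}

A \emph{quantitative property} is a function $p:\Sigma^\omega\to\D$, and a \emph{verdict function} is a function $v:\Sigma^*\to\D$.
We call $v$ \emph{monotonically decreasing} iff $s\preceq t$ implies $v(s)\geq v(t)$.
For $f\in\Sigma^\omega$, the sequence $v(f)$ lists the values of $v$ on the prefixes of $f$ in order of length.

Monitoring is either \emph{from below} or \emph{from above}.
We fix one of the two sides for the rest of the paper; all results hold for either choice.
The \emph{estimate} $\hat v(f)$ is $\limsup v(f)$ from below, and $\liminf v(f)$ from above.
In both cases, deleting finitely many initial terms of $v(f)$ does not change it.

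\begin{definition}
A verdict function $v$ \emph{approximately monitors} $p$ from below (resp.\ above) iff $\hat v(f)\leq p(f)$ (resp.\ $\hat v(f)\geq p(f)$) for all $f\in\Sigma^\omega$.
It is \emph{exact} for $p$ on $f$ iff $\hat v(f)=p(f)$, and it \emph{universally monitors} $p$ iff it is exact on every $f$.
\end{definition}

\begin{definition}
Let $v$ and $v'$ approximately monitor $p$.
Then $v'$ is \emph{at least as precise} as $v$ iff, for all $f\in\Sigma^\omega$, the estimate $\hat v'(f)$ lies between $\hat v(f)$ and $p(f)$, endpoints included.
It is \emph{more precise} iff, in addition, $\hat v'(f)\neq\hat v(f)$ for some $f$.
\end{definition}

\subsection{Counter machines}

An \emph{$\ell$-counter machine} is a deterministic machine with finitely many states and edges, and with $\ell$ registers that are initially $0$.
It takes one edge per letter.
Edges test the registers by comparisons $x\geq y$ and update them by instructions $x\gets 0$ and $x\gets x+1$.
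Each state outputs $0$, $\infty$, or the value of a register.
The function that maps each finite trace to the output after reading it is an \emph{$\ell$-counter verdict function}.

A \emph{configuration} consists of a state and the values of all registers.
Since a step increases a register by at most a constant, a fixed $\ell$-counter machine reaches only $O(n^\ell)$ configurations on traces of length $O(n)$.

\section{Approximate Counter Monitors} \label{sect:reg}

\subsection{Lookup properties}

For $n_1,\ldots,n_j\in\N$, let $\code{n_1,\ldots,n_j}=a^{n_1}b\cdots a^{n_j}b$.
A \emph{query} of \emph{size} $m$ is a finite trace
\[
  \code{m,n_1,\ldots,n_m,i} \quad\text{with } 1\leq i\leq m,
\]
and its \emph{answer} is $n_i$.
A trace begins with at most one query, because its first block determines $m$.

\begin{definition}
Let $k\in\{1,2,\ldots\}\cup\{\infty\}$.
If $f\in\Sigma^\omega$ begins with a query of size at most $k$, then $p_k(f)$ is the answer to that query; otherwise, $p_k(f)=\infty$.
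The same rule on finite traces defines the verdict function $u_k$.
\end{definition}

\begin{example}
The trace $f=aab\,aaab\,ab\,ab\,b^\omega$ begins with the query $\code{2,3,1,1}$, which asks for the first of the two numbers $3$ and $1$.
Thus $p_k(f)=3$ for $k\geq2$, while $p_1(f)=\infty$.
\end{example}

Queries of size $m$ can be answered with $m$ counters, but not with fewer.

\begin{proposition} \label{pro:upper}
For finite $k$, the function $u_k$ is a monotonically decreasing $k$-counter verdict function that universally monitors $p_k$.
\end{proposition}

\begin{proof}
The sequence $u_k(f)$ is either constantly $\infty=p_k(f)$, or it drops once from $\infty$ to $p_k(f)$ and stays there.
To generate it, a machine counts $m$ in its states, leaving all registers at $0$.
It then counts $n_j$ in the register $x_j$ for $j=1,\ldots,m$, counts $i$ in its states, and on the closing $b$ enters a sink that outputs $x_i$ and changes no register.
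If $m$ or $i$ turns out to violate $1\leq i\leq m\leq k$, it enters a sink that outputs $\infty$.
All other states also output $\infty$.
\end{proof}

\begin{proposition} \label{pro:lower}
Let $\ell,m\in\N$ with $\ell<m\leq k$.
No $\ell$-counter verdict function is exact for $p_k$ on all traces that begin with $\code{m}$.
\end{proposition}

\begin{proof}
Fix an $\ell$-counter machine.
The $n^m$ traces $\code{m,n_1,\ldots,n_m}$ with $0\leq n_j<n$ have length $O(n)$, so they lead to $O(n^\ell)$ configurations.
For large $n$, two distinct ones, $s$ and $t$, lead to the same configuration.
Choose $i$ such that their entries $n_i$ differ.
Then $s\code{i}b^\omega$ and $t\code{i}b^\omega$ have different values under $p_k$.
However, the outputs after $s$ and after $t$ coincide, so the two traces receive the same estimate.
\end{proof}

\subsection{Precision-resource trade-offs}

We now improve an arbitrary monitor by replacing it on the traces that announce one particular size.

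\begin{theorem} \label{thm:main}
Let $0\leq\ell<k\leq\infty$, and let $v$ be an $\ell$-counter verdict function that approximately monitors $p_k$.
Then $p_k$ is approximately monitored by an $(\ell+1)$-counter verdict function $v'$ such that
\begin{enumerate}[(i)]
  \item $v'$ is more precise than $v$;
  \item if $v$ is monotonically decreasing, then so is $v'$; and
  \item no $\ell$-counter verdict function that approximately monitors $p_k$ is at least as precise as $v'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=\ell+1$ and $r=\code{m}$, and define
\[
  v'(s)=
  \begin{cases}
    u_m(s) & \text{if } s\preceq r \text{ or } r\preceq s,\\
    v(s) & \text{otherwise.}
  \end{cases}
\]
The following $m$-counter machine generates $v'$.
It uses its states to check whether the input so far is a prefix of $r$, and meanwhile it runs the machine for $v$ but outputs $\infty$.
If the input deviates from $r$, it continues as the machine for $v$, outputs included.
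If the input completes $r$, it resets all registers and continues as the machine for $u_m$ of Proposition~\ref{pro:upper} does after $r$.

Let $f\in\Sigma^\omega$.
If $f$ begins with $r$, then $v'(f)=u_m(f)$, and so $\hat v'(f)=p_m(f)=p_k(f)$ because $m\leq k$.
Otherwise, $v'(f)$ is $v(f)$ with a finite initial segment replaced by $\infty$'s, and so $\hat v'(f)=\hat v(f)$.
This description gives (ii), and it shows that $v'$ approximately monitors $p_k$ and is at least as precise as $v$.

Finally, $v'$ is exact on all traces that begin with $r$, whereas by Proposition~\ref{pro:lower} every $\ell$-counter verdict function is inexact on one of them.
This gives (iii) and, applied to $v$, also (i).
\end{proof}

Taking $k=\infty$ gives the first statement below.
Taking $k$ finite gives, with Proposition~\ref{pro:upper}, the second.

\begin{corollary}[{\cite[Thms.~10 and~9]{HS21}}]
The following hold for monitoring from below and for monitoring from above.
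\begin{enumerate}[(1)]
  \item For every $\ell\in\N$, each $\ell$-counter verdict function that approximately monitors $p_\infty$ is less precise than some $(\ell+1)$-counter verdict function that does so.
  \item For every finite $k\geq1$, a monotonically decreasing $k$-counter verdict function universally monitors $p_k$.
  For $\ell<k$, each monotonically decreasing $\ell$-counter verdict function that approximately monitors $p_k$ is less precise than some monotonically decreasing $(\ell+1)$-counter verdict function that does so.
\end{enumerate}
\end{corollary}

\begin{remark}
Our constructions add only resets and increments, and our lower bound uses only that registers grow at most linearly in absolute value.
The same proofs therefore apply if machines may also decrement or copy registers, or use arbitrary tests and arbitrary output functions into $\D$.
This covers the instruction set $\code{0,+1,-1,\geq\!0}$ and the extended counter machines of \cite{HS21}.
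\end{remark}

\section{Conclusion and Future Work} \label{sect:conc}

We derived the precision hierarchy for counter monitors from a property whose traces announce how many counters they require.
One count of configurations then gives the bounded and the unbounded hierarchy, from below and from above, and shows that states cannot replace the additional counter.

Here, as in \cite{HS21}, the improved monitor depends on the given one.
A natural next question is whether some property has, for every $\ell$, a single $(\ell+1)$-counter monitor that is more precise than all of its $\ell$-counter monitors at once.

\end{document}
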